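\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SC}{\ensuremath{(SC)}}
\newcommand{\SCZ}{\ensuremath{(SC_{\mathcal Z})}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the JSJ theorem for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the JSJ theorem in the general form due to Guirardel and Levitt. A finitely presented group has a JSJ decomposition over any family of subgroups, and over slender groups the non-slender flexible vertex groups are quadratically hanging.

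One maximal system of tracks gives the JSJ tree. A second one cuts a flexible group into pieces, each of which is recognized as an orbifold piece by a local argument. We work throughout relative to a finite family of subgroups.
\end{abstract}

\section*{Introduction}

\subsection*{From tori to trees}

Jaco, Shalen and Johannson \cite{JS,Joh} cut an irreducible 3-manifold along the incompressible tori that no other torus crosses. They showed that the pieces in which crossings do occur are Seifert fibered. Versions for groups were found by Kropholler \cite{Kro}, Sela \cite{Sel}, Rips--Sela \cite{RS}, Bowditch \cite{Bow}, Dunwoody--Sageev \cite{DS} and Fujiwara--Papasoglu \cite{FP}, among others. Guirardel and Levitt \cite{GL} gave a general definition and split the theorem into two statements, existence and description. We reprove both.

\subsection*{Existence}

Let $\cA$ be a non-empty family of subgroups of $G$, closed under conjugation and under passing to subgroups. Consider the actions of $G$ on trees with edge stabilizers in $\cA$. A subgroup is \emph{universally elliptic} if it fixes a point in all these trees, and a tree is universally elliptic if its edge stabilizers are. A tree $T$ \emph{dominates} $T'$ if each vertex stabilizer of $T$ fixes a point in $T'$. A \emph{JSJ tree} is a universally elliptic tree dominating all universally elliptic trees.

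\begin{thmintro}[Theorem \ref{exist}]\label{intro1}
A finitely presented group has a JSJ tree over any family $\cA$. It can be chosen with finitely generated edge and vertex stabilizers.
\end{thmintro}

\subsection*{Description of flexible vertices}

A vertex stabilizer $Q$ of a JSJ tree is \emph{flexible} if it is not universally elliptic. It is \emph{quadratically hanging} (QH) with \emph{fiber} $F\lhd Q$ if $Q/F$ is the fundamental group of a compact hyperbolic 2-orbifold, and the image of each incident edge group is finite or lies in a boundary subgroup. A group is \emph{slender} if all its subgroups are finitely generated.

\begin{thmintro}[Theorem \ref{descr}]\label{intro2}
In a JSJ tree of a finitely presented group over its slender subgroups, every flexible vertex stabilizer is slender, or QH with slender fiber.
\end{thmintro}

These are Theorems 1 and 4 of \cite{GL}; the second goes back to \cite{FP}. We prove them in the generality of \cite[Theorems 2.20, 6.2, 6.5 and Section 6.8]{GL}. This covers relative splittings, subfamilies such as the cyclic or virtually cyclic groups, and edge groups that are only slender in trees. The acylindrical and compatibility theories of \cite{GL} are not discussed.

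Here is the idea for Theorem \ref{intro2}. We take a maximal splitting $U$ of $Q$ over groups of least possible rank, to be thought of as a pants decomposition. Fix a vertex $v$ of $U$, and a tree $T$ in which some edge group at $v$ has no fixed point. The edge groups at $v$ that have no fixed point preserve lines in $T$. Each edge of $T$ lies on $0$ or $2$ of these lines, just as an arc in a pair of pants has two ends. Attaching a strip to each line therefore produces a surface, and maximality of $U$ forces the whole vertex group to preserve it. We glue these surfaces along the edges of $U$.

\subsection*{Earlier work, and what is new}

The shortest proof we know in this generality is that of \cite{GL}, which simplifies \cite{FP}. For existence, it enumerates universally elliptic trees, builds an infinite sequence of refinements, and applies accessibility to that sequence. We make a single maximal choice instead.

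For the description, \cite{GL} proves that the core of two ``minuscule'' trees is symmetric, and builds their regular neighborhood. It then constructs a filling pair of trees by induction, using geodesics on orbifolds, and finally shows that all trees are minuscule. Our argument may use a different tree $T$ at each vertex of $U$, so it needs no filling pair. It also allows $T$ to be arbitrary, so symmetry of the core and minuscule trees disappear.

Several ingredients are borrowed. Tracks and their counting are due to Dunwoody \cite{Dun}, following Kneser, and were brought into JSJ theory in \cite{DS,FP}. The square complex in Lemma \ref{two} is from \cite{FP}, as are the ideas of collapsing squares to get smaller edge groups (see their Proposition 3.7) and of reading a surface from the squares. The reduction to totally flexible groups and the stability conditions are from \cite{GL}. Our rank repackages a count made in \cite[Proposition 3.5]{FP} and \cite[Section 6.7]{GL}. The plan of cutting as far as possible, recognizing the pieces and regluing is the one Neumann and Swarup \cite{NS} follow for 3-manifolds.

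Besides Bass--Serre theory, we quote three classical facts: tracks separate simply connected complexes, slender groups preserve a point or a line in any tree, and compact 2-orbifolds with infinite fundamental group are geometric. A theorem of Morgan and Shalen is used only for the last assertion of Corollary \ref{compl}.

\section{Preliminaries}

\subsection{Trees}

We fix $G$ and $\cA$ as above, and a finite family $\cH$ of subgroups of $G$. A \emph{tree} is a simplicial tree on which $G$ acts without inversion, with edge stabilizers in $\cA$, so that each group of $\cH$ is \emph{elliptic} (fixes a point). Universal ellipticity and JSJ trees now refer to these trees. For $\cB\subset\cA$, a \emph{$\cB$-tree} is a tree with edge stabilizers in $\cB$. We write $G_v$ and $G_e$ for stabilizers.

Trees need not be minimal. This does not affect the definitions, because an elliptic group fixes a point in every subtree that it preserves. We also use that a group is elliptic if and only if it has bounded orbits; in particular, ellipticity passes to finite index overgroups.

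\begin{lem}[Blowing up]\label{blow}
Let $v$ be a vertex of a tree $S$. Let $G_v$ act without inversion on a simplicial tree $R$, with edge stabilizers in $\cA$. Assume that the stabilizers of the edges at $v$, and the conjugates of groups of $\cH$ contained in $G_v$, are elliptic in $R$. Then $R$ is a $G_v$-invariant subtree of a tree $\hat S$ whose edge stabilizers are those of $S$ and the conjugates of those of $R$.
\end{lem}

\begin{proof}
Replace the orbit of $v$ by $G\times_{G_v}R$. Attach each edge $e$ at $v$ to a vertex of $R$ fixed by $G_e$, equivariantly.
\end{proof}

\subsection{Relative finite presentation}

The group $G$ is \emph{finitely presented relative to} $\cH=\{H_1,\dots,H_p\}$ if the inclusions of the $H_i$ extend to an epimorphism $\mathbb F_n*H_1*\dots*H_p\to G$ whose kernel is normally generated by finitely many relators. Here $\mathbb F_n$ is a free group of finite rank.

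\begin{dfn}
A \emph{model} for $(G,\cH)$ is a simply connected simplicial 2-complex $X$, with every edge in a triangle, on which $G$ acts with finitely many orbits of cells and freely away from the vertices. We require that each group of $\cH$ fix a vertex, and that each non-trivial vertex stabilizer be conjugate to a group of $\cH$.
\end{dfn}

A relatively finitely presented group has a model. Take the Bass--Serre tree of the free product, with trivial edge groups and with the $H_i$ as its only non-trivial vertex groups. Divide it by the kernel, attach a free orbit of discs for each relator, and subdivide. Finally, equivariantly glue a new triangle along each edge that lies in none.

\subsection{Slenderness and rank}

A subgroup $A$ is \emph{slender in trees} if it fixes a point or preserves a line in every tree. Slender groups have this property \cite[Lemma 1.1]{DS}. If $A$ is not elliptic, its line is unique and lies in every $A$-invariant subtree, and $A$ acts on it cocompactly through $\Z$ or the infinite dihedral group $D_\infty$.

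Suppose that all groups in $\cA$ are slender in trees. For $A\in\cA$, let $A^\circ$ be the subgroup generated by the squares. Each tree $T$ gives a homomorphism $\chi_T:A^\circ\to\Z$, defined up to sign. It is the signed translation length along the line of $A$, or $0$ if $A$ is elliptic.

The \emph{rank} $\rk A$ is the dimension of the span of all the $\chi_T$ in $\Hom(A^\circ,\Q)$. It is $0$ exactly when $A$ is universally elliptic. It is finite when $A$ is finitely generated, because $A^\circ$ then has finite index.

\begin{lem}\label{rank}
Let $A'\subset A$ be in $\cA$.
\begin{enumerate}
\item $\rk A'\le\rk A$, with equality if $A'$ has finite index.
\item If $\rk A$ is finite, and in some tree $A'$ is elliptic but $A$ is not, then $\rk A'<\rk A$.
\item If $A'$ is normal and $A/A'$ is virtually cyclic, then $\rk A\le\rk A'+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction maps the span for $A$ onto the span for $A'$. In case (2) it kills a non-zero $\chi_T$. A homomorphism in the kernel vanishes on $A'\cap A^\circ$, since it vanishes on the squares of its elements. So the kernel is zero if $A'$ has finite index, and has dimension at most $1$ in case (3).
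\end{proof}

\section{Existence}

In this section $X$ is a model for $(G,\cH)$, and $\cB\subset\cA$ is a non-empty family closed under conjugation and passing to subgroups. No slenderness is assumed.

\subsection{Patterns}

A \emph{pattern} is a $G$-invariant subset $\tau\subset X$ that avoids the vertices and meets each triangle in finitely many disjoint straight segments, each joining two different sides. Its components are \emph{tracks}, and the components of $X\setminus\tau$ are \emph{regions}. As $X$ is simply connected, each track separates it into two parts \cite{Dun}. So the regions and tracks are the vertices and edges of a simplicial tree $S_\tau$, with finitely many orbits of edges.

We call $\tau$ a \emph{$\cB$-pattern} if its track stabilizers are in $\cB$ and $G$ acts on $S_\tau$ without inversion. Then $S_\tau$ is a $\cB$-tree, because the groups of $\cH$ fix vertices of $X$. Its edge stabilizers are finitely generated, since they act freely and cocompactly on tracks. If the groups of $\cH$ are finitely generated, then so are its vertex stabilizers, since they act cocompactly on the closures of regions with finitely generated point stabilizers.

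\begin{lem}\label{extend}
Let $\tau$ be a $\cB$-pattern whose track stabilizers are elliptic in a $\cB$-tree $T$. Then there is a $\cB$-pattern $\tau'\supset\tau$ such that $S_{\tau'}$ dominates $T$.
\end{lem}

\begin{proof}
We build an equivariant map $\varphi:X\to T$. Send each vertex of $X$, and each track of $\tau$, to a vertex fixed by its stabilizer. The pattern cuts the edges of $X$ into intervals. Map each of them linearly onto the geodesic between the images of its endpoints.

The pattern cuts the triangles into convex polygons. The boundary of such a polygon consists of two or three of these intervals, separated by points or segments on which $\varphi$ is constant. So it crosses each edge of $T$ either twice, in different intervals, or not at all. Extend $\varphi$ over the polygon so that the preimage of the midpoint of each edge crossed is the straight segment joining the two crossing points, and no other midpoint is met. This can be done equivariantly because $G$ acts freely away from the vertices.

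Let $\tau'$ be the union of $\tau$ and the preimages of all midpoints. The stabilizer of a new track fixes an edge of $T$, so it lies in $\cB$ and preserves the sides of the track. A region of $\tau'$ is mapped into the open ball of radius $1/2$ around a vertex of $T$, so its stabilizer fixes that vertex.
\end{proof}

\subsection{Maximal trees}

\begin{prop}\label{max}
There is a $\cB$-pattern $\tau$ such that $S_\tau$ is minimal and dominates every $\cB$-tree in which the edge stabilizers of $S_\tau$ are elliptic.
\end{prop}

\begin{proof}
Call a $\cB$-pattern $\tau$ \emph{essential} if $S_\tau$ is minimal; the empty pattern is an example. The regions containing vertices of $X$ then span $S_\tau$, so each track partitions the vertices of $X$ into two non-empty sets. Let $n(\tau)$ be the number of orbits of these partitions.

We claim that $n(\tau)\le 6\delta$, where $\delta$ is the number of orbits of triangles. The segments in a triangle form three stacks, one around each corner. Call a segment \emph{extreme} if it is first or last in its stack. Given one of our partitions, choose an edge $xy$ of $X$ whose endpoints it separates. Among the tracks inducing the partition, let $t$ be the one that meets $xy$ closest to $x$.

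Suppose that $t$ has no extreme segment. On either side of $t$, the neighboring segments form a track, separated from $t$ by a product region containing no vertex. These two tracks induce the same partition as $t$, and one of them meets $xy$ closer to $x$, a contradiction. So $t$ contains an extreme segment. There are at most $6\delta$ orbits of such segments, which proves the claim.

Choose an essential $\tau$ with $n(\tau)$ maximal. Let $T$ be a $\cB$-tree in which its track stabilizers are elliptic, and take $\tau'$ from Lemma \ref{extend}. Let $S$ be a minimal invariant subtree of $S_{\tau'}$. It dominates $T$, and the collapse map $S_{\tau'}\to S_\tau$ sends it onto $S_\tau$ by minimality. Hence the tracks dual to the edges of $S$ form an essential pattern $\tau''\supset\tau$, with $S_{\tau''}=S$.

By maximality, $\tau''$ and $\tau$ induce the same partitions. Let $m$ bound the number of points of $\tau''$ on an edge of $X$. Each partition is induced by at most $m$ tracks of $\tau''$. So the distance in $S$ between two vertices of $X$ is at most $m$ times their distance in $S_\tau$. A subgroup with bounded orbits in $S_\tau$ therefore has bounded orbits in $S$. Thus $S_\tau$ dominates $S$, and hence $T$.
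\end{proof}

\begin{thm}\label{exist}
If $G$ is finitely presented relative to $\cH$, it has a minimal JSJ tree over $\cA$ relative to $\cH$ with finitely generated edge stabilizers. If the groups of $\cH$ are finitely generated, so are the vertex stabilizers of this tree.
\end{thm}

\begin{proof}
Apply Proposition \ref{max} to the family $\cB$ of universally elliptic groups in $\cA$.
\end{proof}

\section{Flexible vertices over slender groups}

\subsection{Statement}

Let $\Sigma$ be a compact hyperbolic 2-orbifold with geodesic boundary, possibly empty. A \emph{boundary subgroup} of $\pi_1(\Sigma)$ is the stabilizer of a boundary line of the universal cover. If $Q/F=\pi_1(\Sigma)$, a subgroup of $Q$ is an \emph{extended boundary subgroup} if its image is finite or lies in a boundary subgroup. In the relative setting, a vertex stabilizer $Q$ of this form is \emph{QH with fiber $F$} if its incident edge groups, and its intersections with conjugates of groups of $\cH$, are extended boundary subgroups.

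\begin{dfn}[Stability conditions \cite{GL}]
Let $\cF$ be a family of subgroups of $G$. The family $\cA$ satisfies \SC{} with fibers in $\cF$ if, whenever $F\lhd A\subset G$:
\begin{itemize}
\item if $A\in\cA$ and $A/F$ is $\Z$ or $D_\infty$, then $F\in\cF$;
\item if $F\in\cF$ and $A/F$ is a quotient of $\Z$ or $D_\infty$, then $A\in\cA$.
\end{itemize}
It satisfies \SCZ{} if no group in $\cA$ maps onto $D_\infty$, and both implications hold with the words ``or $D_\infty$'' deleted.
\end{dfn}

The slender subgroups satisfy \SC{} with $\cF=\cA$. The virtually cyclic subgroups satisfy \SC{} with finite fibers, and the cyclic subgroups satisfy \SCZ{} with trivial fiber.

\emph{From now on, all groups in $\cA$ are slender in trees, and $\cA$ satisfies \SC{} or \SCZ{} with fibers in $\cF$.}

\begin{thm}\label{descr}
Let $G$ be finitely presented relative to $\cH$, and let $Q$ be a flexible vertex stabilizer of a JSJ tree. Then one of the following holds.
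\begin{enumerate}
\item[(a)] $Q$ maps onto $\Z$ or $D_\infty$ with kernel in $\cA$.
\item[(b)] $Q$ has a universally elliptic normal subgroup $F\in\cF$ with $Q/F=\pi_1(\Sigma)$, where $\Sigma$ is a compact hyperbolic 2-orbifold. Every universally elliptic subgroup of $Q$ is an extended boundary subgroup. Under \SCZ, the orbifold has no mirror.
\end{enumerate}
\end{thm}

In case (b), $Q$ is QH with fiber $F$, because incident edge groups and groups of $\cH$ are universally elliptic.

In case (a), $Q$ is slender if the groups in $\cA$ are. In general it is slender in trees: in any tree, it preserves the line of the kernel, or acts on the fixed subtree of the kernel through a virtually cyclic group.

\subsection{Reduction to totally flexible groups}

Following \cite{GL}, call $G$ \emph{totally flexible} if it is elliptic in every universally elliptic tree, but not in every tree.

\begin{thm}\label{total}
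If $(G,\cH)$ has a model and $G$ is totally flexible, then (a) or (b) holds for $Q=G$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{descr} from Theorem \ref{total}]
Let $J=S_\tau$ be the JSJ tree of Theorem \ref{exist}, and let $J'$ be the given one. The group $Q$ fixes a vertex $x$ of $J$, and $G_x$ fixes a vertex of $J'$. Being flexible, $Q$ fixes no edge of $J'$. Hence $Q=G_x$.

Take the closure of the region $x$ in $X$, cone off each of its boundary tracks, and subdivide. The resulting complex $X_Q$ is simply connected by van Kampen's theorem, since $X$ is simply connected and tracks are connected. It is a model for $(Q,\cH_Q)$, where $\cH_Q$ consists of the stabilizers of representatives of its vertex orbits. Up to conjugacy, the non-trivial ones are edge groups at $x$ or groups of $\cH$.

Call a tree for $Q$, over the subgroups of $Q$ in $\cA$ and relative to $\cH_Q$, a \emph{$Q$-tree}. Every tree is a $Q$-tree, because the groups of $\cH_Q$ are universally elliptic. Conversely, every $Q$-tree lies in a tree, obtained by blowing up $J$ at $x$. Lemma \ref{blow} applies because a conjugate of a group of $\cH$ contained in $Q$ fixes either a vertex of $X$ in the region $x$, or an edge of $J$ at $x$.

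So universal ellipticity and slenderness in trees have the same meaning for subgroups of $Q$ in both settings. Blowing up $J$ by a universally elliptic $Q$-tree gives a universally elliptic tree, which $J$ dominates. Hence $Q$ is totally flexible, and Theorem \ref{total} applies to it.
\end{proof}

We prove Theorem \ref{total} in the next three subsections.

\subsection{A maximal tree of least rank}

Let $r$ be the least integer such that $G$ is non-elliptic in some tree whose edge stabilizers all have rank at most $r$. Such an integer exists. Indeed, the tree given by Proposition \ref{max} for $\cB=\cA$ has finitely many orbits of edges and finitely generated edge stabilizers. It is not a point, for otherwise it would dominate every tree. Total flexibility says that $r\ge1$.

Let $\cB$ be the family of groups in $\cA$ of rank at most $r$, and let $U$ be the minimal $\cB$-tree given by Proposition \ref{max}. Again $U$ is not a point. It has two properties.
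\begin{enumerate}
\item[(U1)] \emph{Every edge stabilizer $G_e$ of $U$ has rank exactly $r$.} By minimality, $G$ is not elliptic in the tree $U_e$ obtained by collapsing all edges outside the orbit of $e$. So $\rk G_e\ge r$.
\item[(U2)] \emph{If a vertex stabilizer $G_v$ of $U$ acts on $R$ as in Lemma \ref{blow}, with edge stabilizers in $\cB$, then it is elliptic in $R$.} This is because $U$ dominates the blown-up tree.
\end{enumerate}

Say that a tree $T$ \emph{crosses} an edge $e$ of $U$ if $G_e$ is not elliptic in $T$. We then write $L_e\subset T$ for the line of $G_e$. Since $r\ge1$, every edge of $U$ is crossed by some tree.

\begin{lem}\label{two}
Let $v$ be a vertex of $U$, and let $f$ be an edge of any tree $T$. The number of crossed edges $e$ at $v$ with $f\subset L_e$ is $0$ or $2$. Under \SCZ, no element of $G_v\cap G_f$ exchanges two such edges.
\end{lem}

\begin{proof}
We first show that the number is not $1$. For each uncrossed edge $e$, let $L_e$ be a vertex of $T$ fixed by $G_e$, chosen equivariantly. Consider the square complex
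$$C=\bigl(V(U)\times T\bigr)\ \cup\ \bigcup_{e}\,e\times L_e\ \subset\ U\times T,$$
where $V(U)$ is the vertex set and $e$ runs over all edges of $U$. It is a tree of trees, so it is simply connected. Each group of $\cH$ fixes one of its vertices.

Suppose that $e$ is the only edge at $v$ with $f\subset L_e$. Then $\{v\}\times f$ is a free face of the square $e\times f$. The opposite face is not in the same orbit, since $U$ has no inversion. So we can collapse all translates of this square from the translates of this face, obtaining a simply connected invariant subcomplex $C'$ with the same vertices.

The fiber of $C'$ over an interior point of $e$ is $L_e$ minus the open edges in the $G_e$-orbit of $f$. Its components are bounded intervals. Their stabilizers are subgroups of $G_e$ that are elliptic in $T$, so they have rank less than $r$ by Lemma \ref{rank}. The intervals lying over the midpoints of the translates of $e$ have product neighborhoods in $C'$. They are therefore dual to a tree, whose edge stabilizers have rank less than $r$. This tree maps equivariantly to $U_e$, so $G$ is not elliptic in it. This contradicts the choice of $r$.

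Now let $\Lambda\subset U$ be a component of the union of all edges $e$ with $f\subset L_e$. We have just shown that $\Lambda$ has no vertex of valence $1$. Its stabilizer $M$ in $G_f$ belongs to $\cA$, so it preserves a point or a line of $\Lambda$. Moreover $M$ has finitely many orbits of edges in $\Lambda$, because $G$ has finitely many orbits of squares in $C$. So $\Lambda$ lies within bounded distance of that point or line. A vertex at maximal positive distance would have valence $1$. Hence $\Lambda$ is a line, which proves the first assertion.

If an element of $M$ exchanges two adjacent edges of $\Lambda$, then $M$ maps onto $D_\infty$. This is excluded by \SCZ.
\end{proof}

\subsection{The surface at a vertex}

\begin{prop}\label{local}
Let $e$ be an edge of $U$ at $v$, crossed by a tree $T$. Let $F$ be the kernel of the action of $G_e$ on $L_e$. Then $F\in\cF$, and $G_v$ acts with kernel $F$ on a simply connected surface with boundary $\Sigma_v$, with the following properties.
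\begin{enumerate}
\item The action of $G_v/F$ is cellular, proper and cocompact. Under \SCZ{} it contains no reflection.
\item There is an equivariant injection $\varepsilon\mapsto\partial_\varepsilon$ from the set of edges of $U$ at $v$ to the set of boundary lines of $\Sigma_v$. The stabilizer of $\partial_\varepsilon$ is $G_\varepsilon$, and $G_\varepsilon/F$ acts faithfully on $\partial_\varepsilon$ as $\Z$ or $D_\infty$.
\item A universally elliptic subgroup of $G_v$ has finite image in $G_v/F$ or preserves a boundary line.
\end{enumerate}
\end{prop}

\begin{proof}
Stability gives $F\in\cF$, and Lemma \ref{rank} gives $\rk F<r$.

\medskip\noindent\emph{Step 1: attaching strips.}
On the set of crossed edges at $v$, take the equivalence relation generated by ``$L_\varepsilon$ and $L_{\varepsilon'}$ share an edge''. Let $E$ be the class of $e$, let $W$ be its stabilizer in $G_v$, and let $Y\subset T$ be the subtree $\bigcup_{\varepsilon\in E}L_\varepsilon$. Form a square complex $P$ by attaching to $Y$ one strip $L_\varepsilon\times[0,1]$ for each $\varepsilon\in E$, along $L_\varepsilon\times\{0\}$. It is contractible, and $W$ acts on it with finitely many orbits of squares.

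By Lemma \ref{two}, each edge of $P$ outside the lines $L_\varepsilon\times\{1\}$ lies in exactly two squares. An element of $W$ preserving a square fixes it pointwise, since $T$ has no inversion. It then fixes the adjacent squares, and so all of $P$. Looking at a square in the strip of $e$, we see that $F$ is both the kernel of the action of $W$ and the stabilizer of each square.

Under \SCZ{} there is no \emph{reflection}, that is, no element that fixes an edge and exchanges its two squares. For an edge of $Y$ this is Lemma \ref{two}. For an edge running across the strip of $\varepsilon$, it holds because $G_\varepsilon$ does not map onto $D_\infty$.

The link in $P$ of a vertex $y\in Y$ is a 1-manifold without boundary. We check that it is connected. For an edge $f$ of $Y$, let $p(f)$ be the edge at $y$ that equals $f$ or points towards it. If $y\notin L_\varepsilon$, then $p$ is constant on $L_\varepsilon$. Otherwise $p$ takes two values on $L_\varepsilon$, and the strip of $\varepsilon$ joins them in the link. Since $E$ is a single class, all edges of $Y$ at $y$ lie in one component of the link. Every square at $y$ contains such an edge, so the link is a circle or a line.

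Let $W_y$ be the stabilizer of $y$ in $W$. The group $W_y/F$ acts freely on the edges of the link, so it is a quotient of $\Z$ or $D_\infty$. Under \SCZ{} it is cyclic, since there is no reflection. By stability $W_y\in\cA$, and $\rk W_y\le\rk F+1\le r$ by Lemma \ref{rank}. Thus $W_y\in\cB$.

\medskip\noindent\emph{Step 2: $W=G_v$.}
The translates $gY$, for $g\in G_v/W$, have no edge in common. In $T$, replace each of them by the cone on its vertex set, and collapse all other edges. This gives a simplicial tree $R$ with an action of $G_v$. Its edge stabilizers are conjugates of the groups $W_y$, so they are in $\cB$.

Subgroups of $G_v$ that are elliptic in $T$ are elliptic in $R$. So is $G_\varepsilon$ for a crossed edge $\varepsilon$ at $v$: either $\varepsilon\in gE$ and $G_\varepsilon$ fixes the apex of the cone on $gY$, or $L_\varepsilon$ has been collapsed to a point. By (U2), $G_v$ fixes a vertex of $R$. But $G_e$ fixes no vertex of $Y$, so its only fixed point in $R$ is the apex of the cone on $Y$. Hence $G_v=W$.

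In particular $Y$ is $G_v$-invariant, so it contains the line of every crossed edge at $v$. All these edges therefore belong to $E$.

\medskip\noindent\emph{Step 3: the surface and its boundary.}
Define $\Sigma_v$ by equivariantly removing from $P$ a small open neighborhood of each vertex of $Y$ whose link is a line. This does not change the homotopy type. The result is a surface tiled by truncated squares in a locally finite way. The group $G_v/F$ permutes the tiles freely, with finitely many orbits. This gives (1). A universally elliptic subgroup of $G_v$ fixes a vertex of $Y$, which gives (3).

For a crossed edge $\varepsilon$ at $v$, put $\partial_\varepsilon=L_\varepsilon\times\{1\}$. For an uncrossed one, $G_\varepsilon$ fixes a vertex $y\in Y$. Since $\rk G_\varepsilon=r>\rk F$, its image in $G_v/F$ is infinite by Lemma \ref{rank}(1). Edges of $Y$ have finite stabilizers in $G_v/F$, so $y$ is unique and its link is a line. Let $\partial_\varepsilon$ be the boundary line of $\Sigma_v$ around $y$.

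The map $\varepsilon\mapsto\partial_\varepsilon$ is equivariant. To prove that it is injective, suppose that two uncrossed edges $\varepsilon\ne\varepsilon'$ give the same $y$. Choose a tree $T'$ crossing $\varepsilon$. The group $W_y\in\cB$ is not elliptic in $T'$, so it has a line there. Its subgroup $G_{\varepsilon'}$ has rank $r$, so it is not elliptic in $T'$ either, by Lemma \ref{rank}(2). Thus $\varepsilon$ and $\varepsilon'$ have the same line in $T'$.

By Lemma \ref{two}, $\{\varepsilon,\varepsilon'\}$ is then a whole equivalence class for $T'$. By Step 2 applied to $T'$, this class is $G_v$-invariant. So $G_\varepsilon$ has index at most $2$ in $G_v$, and $G_v$ is elliptic in $T$. This is impossible because $T$ crosses $e$.

Equivariance and injectivity show that the stabilizer of $\partial_\varepsilon$ is $G_\varepsilon$; in particular $F\subset G_\varepsilon$. An element fixing $\partial_\varepsilon$ pointwise preserves a tile, so it lies in $F$. The infinite group $G_\varepsilon/F$ therefore acts faithfully on a simplicial line. This gives (2).
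\end{proof}

\subsection{Gluing the surfaces}

If $U$ is a line, we are in case (a). \emph{Assume from now on that $U$ is not a line.}

\begin{lem}\label{fiber}
The group $F$ of Proposition \ref{local} is universally elliptic. It does not depend on $v$, $e$ or $T$, and so it is normal in $G$.
\end{lem}

\begin{proof}
Suppose that $F$ is not elliptic in some tree $S$. All edge groups at $v$ contain $F$, so they all have the same line in $S$, namely that of $F$. By Lemma \ref{two}, $v$ has valence $2$. Both edges at $v$ then have stabilizer $G_e$. So Proposition \ref{local} applies at both neighbors of $v$, with the same $T$ and the same $F$. By induction every vertex of $U$ has valence $2$, contrary to our assumption.

Now let $\varepsilon$ be any edge at $v$, and $T'$ any tree crossing it. Being elliptic and normal in $G_\varepsilon$, the group $F$ acts trivially on the line of $G_\varepsilon$ in $T'$. The quotient $G_\varepsilon/F$ is $\Z$ or $D_\infty$, which has no proper infinite quotient. So $F$ is exactly the kernel of this action. This description does not involve $e$ or $T$, and it is the same at both ends of $\varepsilon$. The lemma follows because $U$ is connected.
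\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
Choose a surface $\Sigma_v$ for one vertex in each orbit, and transport it to the other vertices by $G$. An edge $\varepsilon=vw$ determines a boundary line in $\Sigma_v$ and one in $\Sigma_w$. The group $G_\varepsilon/F$, which is $\Z$ or $D_\infty$, acts faithfully and simplicially on both. So there is an equivariant piecewise linear homeomorphism between them. Glue along such homeomorphisms, chosen $G$-equivariantly.

Since $U$ is a tree, we obtain a simply connected surface $\tilde\Sigma$. The group $G/F$ acts on it faithfully, properly and cocompactly. The quotient is a compact 2-orbifold $\Sigma$ with $\pi_1(\Sigma)=G/F$. Since $U$ has no inversion, any reflection of $\tilde\Sigma$ is a reflection of some $\Sigma_v$. Hence there is no mirror under \SCZ.

A compact 2-orbifold with infinite fundamental group is either hyperbolic, or Euclidean with virtually abelian fundamental group (see \cite[Chapter 13]{Thu} and \cite{Sco}). Now $G/F$ acts minimally on $U$, because $F$ fixes every edge. As $U$ is neither a point nor a line, $G/F$ is not slender. So $\Sigma$ is hyperbolic.

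Finally, let $K$ be a universally elliptic subgroup with infinite image in $G/F$. It lies in some $G_v$, so it preserves a boundary line of $\Sigma_v$. Suppose that this line is some $\partial_\varepsilon$, so that $K\subset G_\varepsilon$. In a tree crossing $\varepsilon$, the group $G_\varepsilon/F$ acts faithfully on a line by Lemma \ref{fiber}, so $K$ is not elliptic there. This is a contradiction. Hence the line is a boundary line of $\tilde\Sigma$, and (b) holds.
\end{proof}

\subsection{Boundary components and geodesics}

Theorem 6.2 of \cite{GL} lists some further properties of flexible QH vertices. As in \cite[Section 5]{GL}, they follow from the orbifold structure, and we include the deductions.

\begin{cor}\label{compl}
In case (b) of Theorem \ref{descr}:
\begin{enumerate}
\item every boundary subgroup contains with finite index the image of an incident edge group, or of a conjugate of a group of $\cH$ contained in $Q$;
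\item every extended boundary subgroup is universally elliptic;
\item if $Q$ is not elliptic in a tree $T$, its minimal subtree is dual, up to subdivision, to a non-empty family of disjoint essential simple closed geodesics of $\Sigma$. In particular, $\Sigma$ contains such a geodesic.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (1) fails for a boundary component $c$. Triangulate $\Sigma$ with its singular locus a subcomplex, lift to $\tilde\Sigma$, and cone off the boundary lines that do not lie over $c$. The quotient by $Q$ is a triangulated compact surface. Starting from an edge in $c$, collapse all its triangles along a maximal tree of the dual graph. These collapses lift, and leave a $Q$-invariant simplicial tree $R$.

The edge stabilizers of $R$ contain $F$ with index at most $2$, so they are universally elliptic and in $\cA$. Its vertex stabilizers are virtually cyclic modulo $F$, so $Q$ is not elliptic. Each group mentioned in (1) has finite image or fixes a cone point, so Lemma \ref{blow} applies to the given JSJ tree and $R$. We get a universally elliptic tree in which $Q$ is not elliptic, a contradiction.

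If $K\subset Q$ is universally elliptic, so is $KF$, since $K$ preserves the fixed subtree of $F$. So (2) follows from (1) by passing to finite index overgroups.

For (3), we first note that any subgroup $A\subset Q$ in $\cA$ has virtually cyclic image in $\pi_1(\Sigma)$. Indeed, in the notation of the proof of Theorem \ref{total}, either $A$ preserves a line in $U$, or it lies in some $G_v$ and preserves a line or a vertex in $Y$. Edge stabilizers of $U$ and vertex stabilizers of $Y$ are virtually cyclic modulo $F$. So the image of $A$ is virtually polycyclic, and hence virtually cyclic because $\Sigma$ is hyperbolic.

Thus $\pi_1(\Sigma)$ acts on the fixed subtree of $F$ in $T$, with virtually cyclic edge stabilizers and elliptic boundary subgroups. Let $T_Q$ be its minimal subtree. A normal subgroup of finite index, corresponding to an orientable surface cover, still acts minimally on $T_Q$.

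We apply \cite[Theorem III.2.6]{MS}: a non-trivial minimal simplicial action of the fundamental group of a compact orientable hyperbolic surface on a tree, with cyclic edge stabilizers and elliptic boundary subgroups, is dual up to subdivision to a family of disjoint essential simple closed geodesics. The lifts of these geodesics are the axes of the edge stabilizers. So they are permuted by $\pi_1(\Sigma)$, and the duality is $\pi_1(\Sigma)$-equivariant. The last sentence of (3) follows because $Q$ is flexible.
\end{proof}

\end{document}
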